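\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\TT}{{\bf T}}
\newcommand{\PP}{{\cal P}}
\newcommand{\Vol}{{\rm Vol}\,}
\newcommand{\supp}{{\rm supp}\,}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\begin{center}
{\bf\Large Bernstein's Theorem for Positive Closed Currents}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip0.7cm

{\small {\sc Abstract.} D.~Bernstein's theorem on the number of zeros of Laurent polynomials is extended to positive closed currents of finite degree and arbitrary bidegrees on $(\C^*)^n$. The Newton polyhedron is replaced by a homogeneous current, the indicator. The mass of an intersection is bounded by a product of the indicators, and the bound is attained for all translations outside a pluripolar set. This evaluates the generalized degrees of an arbitrary current with respect to homogeneous weights, a problem posed by Rashkovskii, and extends the ring of conditions of the torus to currents. A current is shown to be numerically equivalent to an algebraic cycle if and only if its degrees with respect to lattice polytopes are integers.}

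\section{Introduction}

By a theorem of D.~Bernstein \cite{Be}, $n$ Laurent polynomials with Newton polyhedra $K_1,\ldots,K_n$ have at most $n!\,\Vol(K_1,\ldots,K_n)$ isolated common zeros in the torus $(\C^*)^n$, where $\Vol$ is the mixed volume. The bound is attained if the system is nondegenerate at infinity, and in particular after generic translations of the hypersurfaces.

The theorem has been developed in two directions. In the first, hypersurfaces are replaced by algebraic sets of any codimension. Their generic intersections form the {\it ring of conditions} of De Concini and Procesi \cite{DP}, and are computed by tropical fans \cite{FS}, \cite{OP}, \cite{KKE}. In the second, polynomials are replaced by plurisubharmonic functions of logarithmic growth. For such functions $u_j$ and a positive closed current $T$, Rashkovskii \cite{R} bounded the mass of $T\wedge dd^cu_1\wedge\ldots\wedge dd^cu_p$ by the corresponding mass for the indicators of the $u_j$, and posed the problem of evaluating the latter. He solved it for $T=1$ and treated degrees of $(1,1)$-currents.

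Here we prove a theorem that contains both directions: all the intersecting objects are positive closed currents of finite degree, with no restriction on their bidegrees or singularities. In this generality there is no convex body to take the place of the Newton polyhedron. There need be no compactification adapted to the current, as the algebraic theory requires, and the wedge product is not always defined. We show that every current still has a unique limit in the logarithmic scale, and that these limits determine all generic intersection numbers. For a special position of the currents we obtain only an inequality. Already for polynomials, the deficiency depends on more than the Newton polyhedra.

The closest earlier work is the following. The logarithmic limit of an algebraic set was identified with a tropical current by Babaee \cite{Ba}. Rotation invariant currents were studied in \cite{La}, \cite{BGJK}, and intersections involving tropical currents in \cite{BD}, \cite{X}. Passare and Rullg\aa rd \cite{PR} derived Bernstein's count by averaging over rotations. Products of certain positive toric classes of higher codimension, built from convex bodies, were constructed in \cite{Bo}, \cite{DX}. Our product is akin to the convolution of smooth valuations \cite{BF}, \cite{AB} and, like it, uses reduction to the diagonal. The slicing argument in Section~\ref{sect:bern} follows ideas of \cite{BE} and \cite{DS}.

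\section{Preliminaries and description of results}\label{sect:prelim}

On $\TT=(\C^*)^n$ we use the coordinates $z_j=e^{\zeta_j}$, $\zeta=x+i\theta$, and we regard functions of $x\in\R^n$ as functions on $\TT$. With $d^c=(\partial-\bar\partial)/2\pi i$,
$$
dd^ch=\frac{i}{4\pi}\sum\frac{\partial^2h}{\partial x_j\partial x_k}\,d\zeta_j\wedge d\bar\zeta_k .
$$
Put $\rho=\sum\log\cosh x_j$, $\omega=dd^c\rho$ and $\beta=\frac12dd^c|x|^2$. The form $\omega$ extends to a K\"ahler form on $X=({\bf P}^1)^n$. A current is {\it invariant} if it is preserved by all rotations $\theta\mapsto\theta+\theta_0$.

Positivity of currents is understood in Lelong's (weak) sense unless we say {\it strongly positive}. Effective cycles and positive $(1,1)$-currents are strongly positive. Let $\PP_p$ be the set of positive closed currents $T$ of bidimension $(p,p)$ on $\TT$ with finite {\it degree}
$$
\deg T=\int_\TT T\wedge\omega^p .
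$$
By the Skoda--El Mir theorem, the trivial extension of such a current to $X$ is closed. For this and for Monge-Amp\`ere operators we refer to \cite[Ch.~III]{D}. We recall that $T\wedge dd^cu_1\wedge\ldots\wedge dd^cu_k$ is continuous along decreasing sequences of plurisubharmonic functions if the limits $u_j$ are locally bounded or, more generally, properly intersected with respect to $T$ (their unbounded loci satisfy Demailly's Hausdorff measure condition). For continuous $u_j$ it is also weakly continuous in $T$.

A {\it body} is a nonempty compact convex set $K\subset\R^n$, and $h_K$ is its support function. For $T\in\PP_p$ we consider the generalized degrees
\begin{equation}\label{eq:V}
V(T;K_1,\ldots,K_p)=\int_\TT T\wedge dd^ch_{K_1}\wedge\ldots\wedge dd^ch_{K_p}.
\end{equation}
For $p=0$ this is the mass of $T$. For $T=1$ it is $n!\,\Vol(K_1,\ldots,K_n)$, see \cite{R}, \cite{PR}.

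Given a test $(p,p)$-form $\phi$ and $t>0$, average its coefficients in the basis $d\zeta_I\wedge d\bar\zeta_J$ over $\theta$ and evaluate them at $x/t$. Denote the resulting form by $\phi^t$, and define $T_t$ by
\begin{equation}\label{eq:scale}
\int T_t\wedge\phi=t^{-p}\int T\wedge\phi^t .
\end{equation}
Equivalently, one averages $T$ over rotations, pulls it back by $\zeta\mapsto t\zeta$ and divides by $t^{n-p}$. So $T_t$ is positive and closed. A positive closed current $\Psi$ is called an {\it indicator} if $\Psi_t=\Psi$ for all $t>0$.

We prove that $T_t$ converges, as $t\to\infty$, to an indicator $\Psi_T$, which is the only indicator with the same degrees (\ref{eq:V}) as $T$ (Theorem~\ref{theo:ind}). If $T$ is the divisor of a Laurent polynomial with Newton polyhedron $K$, then $\Psi_T=dd^ch_K$.

To define intersections, fix a smooth radial probability density $\eta$ with compact support in $\C^n$. For $g\in\TT$ let $g^*$ be the pull-back by $z\mapsto gz$. Then $T^\epsilon=\int(e^{\epsilon w})^*T\,\eta(w)\,dw$ is a smooth form. We put
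\begin{equation}\label{eq:prod}
T_1\wedge\ldots\wedge T_k=\lim_{\epsilon\to0}\,T_1\wedge T_2^\epsilon\wedge\ldots\wedge T_k^\epsilon
\end{equation}
whenever the weak limit exists; here and below, the subscripts $1,\ldots,k$ just number the currents. The regularizations of a plurisubharmonic function decrease to it. Hence (\ref{eq:prod}) agrees with the usual Monge-Amp\`ere product when $T_j=dd^cu_j$ for $j\ge2$ and the $u_j$ are properly intersected with respect to $T_1$.

The main result is Theorem~\ref{theo:main}. It provides a product of indicators such that the degrees of $T_1\wedge\ldots\wedge T_k$ never exceed those of $\Psi_{T_1}\cdots\Psi_{T_k}$. Moreover, for all $(g_2,\ldots,g_k)$ outside a pluripolar set the intersection of the translates exists, and
$$
\Psi_{T_1\wedge g_2^*T_2\wedge\ldots\wedge g_k^*T_k}=\Psi_{T_1}\cdots\Psi_{T_k}.
$$
Unlike the wedge product of currents, the product of indicators is jointly continuous (Theorem~\ref{theo:ring}).

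In Section~\ref{sect:deg} we return to $\C^n$ and solve the problem from \cite{R}. Section~\ref{sect:alg} deals with algebraic cycles. It contains the integrality criterion (Theorem~\ref{theo:int}) and a finiteness property of the ring of conditions: up to any prescribed error relative to the product of the degrees, all intersection numbers are computed by finitely many test cycles (Corollary~\ref{cor:finite}).

\section{Comparison of masses}

We start with a version for the torus of the comparison theorem from \cite{R}. Write $\mu(T,u_1,\ldots,u_p)$ for the total mass of $T\wedge dd^cu_1\wedge\ldots\wedge dd^cu_p$. A function has {\it logarithmic growth} if it is bounded above by $C(\rho+1)$ for some $C$.

\begin{lem}\label{lem:comp}
Let $T$ be a positive closed current of bidimension $(p,p)$ on $\TT$, and let $u_j,v_j$ be locally bounded plurisubharmonic functions. The inequality
$$\mu(T,u_1,\ldots,u_p)\le\mu(T,v_1,\ldots,v_p)$$
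holds in each of the following cases:

{\rm(a)} $u_j-v_j\to-\infty$ as $|x|\to\infty$;

{\rm(b)} $T\in\PP_p$, the $v_j$ have logarithmic growth, and $u_j\le v_j+o(\rho)$ as $|x|\to\infty$. In this case both sides are finite.
\end{lem}

{\it Proof.} (a) The function $w_j=\max\{u_j+A,v_j\}$ equals $v_j$ outside a compact set. By Stokes' theorem, $\mu(T,w_1,\ldots,w_p)=\mu(T,v_1,\ldots,v_p)$. On any given relatively compact open set we have $w_j=u_j+A$ for large $A$, and the inequality follows.

(b) Comparison with a large multiple of $\rho$ shows that $\mu(T,\cdot)$ is finite on locally bounded functions of logarithmic growth. Now apply (a) to $u_j$ and $v_j+\epsilon\rho$, expand by multilinearity, and let $\epsilon\to0$. $\Box$

\medskip
Thus in (\ref{eq:V}) we may replace $h_{K_j}$ by any smooth convex function at bounded distance from it, such as its regularization. Here are some consequences.

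The function $V(T;\cdot)$ is finite, symmetric and Minkowski multilinear. It is monotone and translation invariant in each body, and $\deg T=V(T;Q,\ldots,Q)$ with $Q=[-1,1]^n$. Inclusions $K\subset K'+\epsilon Q$ then show that on a bounded family of bodies it is Lipschitz in the Hausdorff metric, with constant $C\deg T$.

Since $h_K(x+a)-h_K(x)$ is bounded in $x$, translations of $T$ do not change $V(T;\cdot)$. By Fubini's theorem, the same is true of the regularizations $T^\epsilon$. Finiteness of the degree is preserved by monomial automorphisms of $\TT$ and by Cartesian products of currents. It is equivalent to finiteness of the projective mass, because the Fubini--Study potential minus a suitable linear function of $x$ is comparable to $\rho$ at infinity.

\section{Indicators of currents}

In this section $q=n-p$. By the homogeneity of $h_K$,
\begin{equation}\label{eq:commute}
(T\wedge dd^ch_K)_t=T_t\wedge dd^ch_K .
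\end{equation}
For a measure $\lambda$, the measure $\lambda_t$ is invariant, and its image in $\R^n$ is the image of $\lambda$ under $z\mapsto x/t$. A locally finite measure with $\lambda_t=\lambda$ for all $t$ is therefore supported by the compact torus $\{x=0\}$. So for any indicator $\Psi$,
\begin{equation}\label{eq:supp}
\supp(\Psi\wedge dd^ch_{K_1}\wedge\ldots\wedge dd^ch_{K_p})\subset\{x=0\}.
\end{equation}
By Lemma~\ref{lem:comp}(a), indicators have finite degree. It also follows from (\ref{eq:supp}) that {\sl $V(\Psi;K_1,\ldots,K_p)$ is weakly continuous on the set of indicators.}

An invariant positive current can be written as $A(x)\sigma$, where $\sigma$ is the image in $\R^n$ of its trace measure with respect to $\beta$, and $A(x)$ is a nonzero positive $(q,q)$-form. For an indicator, (\ref{eq:scale}) gives $\sigma(tB)=t^p\sigma(B)$ for Borel sets $B$. In particular, $\sigma(\{0\})=0$ if $p>0$.

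We regard a $(q,q)$-form as a function $A(v_1,\ldots,v_q;w_1,\ldots,w_q)$ of vectors in $\C^n$, linear in the $v_j$, antilinear in the $w_j$, and alternating in each group. It is normalized so that positivity means $A(v;v)\ge0$. For independent linear forms $\ell=(\ell_1,\ldots,\ell_p)$, identified with their differentials, put $\Omega_\ell=\bigwedge i\ell_j\wedge\bar\ell_j$. Then $A\wedge\Omega_\ell$ is $A(v;v)$ times a positive volume form, $v$ being a basis of the common kernel of the $\ell_j$.

Let $E=\sum x_j\,\partial/\partial\zeta_j$, and let $\iota$ denote contraction.

\begin{lem}\label{lem:radial}
Let $\Psi=A\sigma$ be an invariant positive closed current such that $\Psi\wedge(dd^c|x|)^p=0$ on $\{x\ne0\}$. Then $\iota_E\Psi=0$ and $\Psi$ is an indicator. Moreover, if $q>0$, then for $\sigma$-almost all $x$ the form $A=A(x)$ satisfies
\begin{equation}\label{eq:bianchi}
\sum_{j=0}^q(-1)^jA(w_j,v_2,\ldots,v_q;w_0,\ldots,\widehat{w_j},\ldots,w_q)=0
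\end{equation}
for all real vectors $v_j,w_j$.
\end{lem}

{\it Proof.} If $q=0$, then $\Psi$ is a constant, so let $q>0$. At a point $x\neq0$, the form $dd^c|x|$ is semipositive with kernel $\C x$. If all the $\ell_j$ vanish at $x$, then $C(dd^c|x|)^p-\Omega_\ell$ is strongly positive there for large $C$. Hence, for almost all $x$, we have $A(x,v';x,v')=0$ for all $v'=(v_2,\ldots,v_q)$. The Cauchy--Schwarz inequality gives $A(x,v';w,v')=0$ for all $w$. Polarization in each of $v_2,\ldots,v_q$ gives $A(x,v';w,w')=0$. As $E$ vanishes on $\{x=0\}$, this proves $\iota_E\Psi=0$.

Since $d\Psi=0$, the Lie derivative $L_E\Psi=d\iota_E\Psi+\iota_Ed\Psi$ vanishes. We have $L_E\,d\zeta_j=\frac12(d\zeta_j+d\bar\zeta_j)$ and $L_E\,d\bar\zeta_j=0$, and $L_E$ acts on the coefficients $\Psi_{IJ}$ as $\frac12\sum x_j\partial/\partial x_j$. The component of bidegree $(q,q)$ of $L_E\Psi=0$ thus reads
$$
\Big(\sum x_j\frac{\partial}{\partial x_j}+q\Big)\Psi_{IJ}=0 .
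$$
So the coefficients are homogeneous of degree $-q$, which means $\Psi_t=\Psi$. The component of bidegree $(q-1,q+1)$ reads $\sum d\bar\zeta_j\wedge\iota_{\partial/\partial\zeta_j}\Psi=0$, which is (\ref{eq:bianchi}). $\Box$

\medskip
By (\ref{eq:supp}), the lemma applies to every indicator. Relation (\ref{eq:bianchi}) is the first Bianchi identity, and the next lemma is known in Riemannian geometry \cite{Ku}.

\begin{lem}\label{lem:alg}
If $A$ satisfies {\rm(\ref{eq:bianchi})} and $A(v;v)=0$ for all real $q$-tuples $v$, then $A=0$.
\end{lem}

{\it Proof.} It suffices to consider real vectors. We show by induction on $k$ that $B(v;w):=A(v,u;w,u)$ vanishes for all $k$-tuples $v,w$ and all $(q-k)$-tuples $u$. For $k=0$ this is assumed. For $k>0$, the induction hypothesis gives $B(y,v';y,w')=0$, so $B$ is alternating in all its $2k$ arguments. Apply (\ref{eq:bianchi}) to $(v_2,\ldots,v_k,u)$ and $(w_0,\ldots,w_k,u)$. The terms that move a vector of $u$ to the first group vanish, and the remaining $k+1$ terms are equal. Hence $B=0$. $\Box$

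\begin{prop}\label{prop:unique}
Let $\Psi$ be an indicator of bidimension $(p,p)$, $p\ge1$, and let $\kappa\ge0$ be a function on $(0,\infty)$ with integral $1$. Then
\begin{equation}\label{eq:formula}
V(\Psi;K_1,\ldots,K_p)=\int\kappa(|x|)\,\frac{h_{K_1}(x)}{|x|}\;\Psi\wedge\beta\wedge dd^ch_{K_2}\wedge\ldots\wedge dd^ch_{K_p}.
\end{equation}
For any $p\ge0$, an indicator $\Psi$ is determined by the function $V(\Psi;\cdot)$.
\end{prop}

{\it Proof.} For $p=0$, an indicator is a multiple of the Haar measure on $\{x=0\}$. Let $p\ge1$. By (\ref{eq:commute}), $\Lambda=\Psi\wedge dd^ch_{K_2}\wedge\ldots\wedge dd^ch_{K_p}$ is an indicator of bidimension $(1,1)$. In polar coordinates $x=re$, the image of $\Lambda\wedge\beta$ in $\R^n$ is $dr\,d\gamma(e)$ for a measure $\gamma$ on the unit sphere. Since $\iota_E\Lambda=0$, the current $\Lambda$ is directed by $E\wedge\bar E$. It is therefore determined by $\gamma$, and
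$$
\int\Lambda\wedge dd^ch=\int\!\!\int_0^\infty\frac{d^2}{dr^2}h(re)\,dr\,d\gamma(e)
$$
for smooth $h$ that are convex or have compact support. For the latter the left-hand side vanishes, so $\int e\,d\gamma=0$. For convex $h$ at bounded distance from $h_{K_1}$, the inner integral is $h_{K_1}(e)-\langle\nabla h(0),e\rangle$. Hence $V(\Lambda;K_1)=\int h_{K_1}\,d\gamma$, which is (\ref{eq:formula}).

Now let $V(\Psi;\cdot)=V(\Psi';\cdot)$. Every $1$-homogeneous function smooth off the origin is a difference of two support functions with the same smoothness. So the corresponding measures $\gamma$ and $\gamma'$ coincide, and
$$
(\Psi-\Psi')\wedge dd^ch_2\wedge\ldots\wedge dd^ch_p=0\quad\hbox{on }\{x\neq0\}
$$
for all such functions $h_j$. Write $\Psi-\Psi'=A(x)(\sigma+\sigma')$, and let the $h_j$ run through the finite dimensional space of quadratic forms divided by $|x|$. If a real linear form $l$ vanishes at $x$, the Hessian of $l^2/|x|$ at $x$ is $2\,l\otimes l/|x|$. Hence, for almost all $x$, we have $A(x)\wedge\Omega_\ell=0$ for all real $\ell$ with $\ell_2(x)=\ldots=\ell_p(x)=0$. Every $p$-dimensional space of real linear forms has such a basis. So $A(v;v)=0$ for all real $v$, and $A(x)=0$ by Lemmas~\ref{lem:radial} and~\ref{lem:alg}. $\Box$

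\begin{theo}\label{theo:ind}
For every $T\in\PP_p$, the currents $T_t$ converge as $t\to\infty$ to an indicator $\Psi_T$. It is the unique indicator with $V(\Psi_T;\cdot)=V(T;\cdot)$.
\end{theo}

{\it Proof.} By (\ref{eq:scale}) and Lemma~\ref{lem:comp},
$$
\deg T_t=\int T\wedge\big(dd^c\,t\rho(x/t)\big)^p=\deg T ,
$$
so the family $T_t$ is relatively compact. Let $\Psi$ be a cluster point as $t\to\infty$. By (\ref{eq:commute}), $\Psi\wedge\bigwedge dd^ch_{K_j}$ is a limit of the measures $\lambda_t$ with $\lambda=T\wedge\bigwedge dd^ch_{K_j}$. As $\lambda$ is finite, this limit is the Haar measure on $\{x=0\}$ of mass $V(T;K_1,\ldots,K_p)$. Taking unit balls for the $K_j$, we see from Lemma~\ref{lem:radial} that $\Psi$ is an indicator. It has the same degrees as $T$, so it is unique by Proposition~\ref{prop:unique}. $\Box$

\medskip
Consider bidegree $(1,1)$. Here (\ref{eq:bianchi}) says that the Hermitian matrix of coefficients of $\Psi$ is symmetric. As $\Psi$ is closed, $\Psi=dd^ch$ for a convex function $h$. The relation $\iota_E\Psi=0$ says that $\langle x,\nabla h\rangle-h$ is constant. So {\sl the indicators of bidegree $(1,1)$ are the currents $dd^ch_K$.}

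If $u\not\equiv-\infty$ is plurisubharmonic of logarithmic growth, its mean value $M(x)$ over $\theta$ is convex and Lipschitz. Hence $M(tx)/t\to h_K(x)$ for a body $K=K(u)$, the {\it Newton body} of $u$, and
$$
\Psi_{dd^cu}=dd^ch_{K(u)} .
$$
In one variable, the Riesz representation and the inequality $|z-a|\le2\max\{|z|,|a|\}$ give $u\le M+C$, with $C$ depending only on the rate of growth. Applying this to each variable in turn, we get the same for any $n$. So $K(u)$ is the smallest body with $u\le h_K+O(1)$. For $u=\log|P|$ it is the Newton polyhedron of $P$.

\medskip
{\it Remark.} In higher bidegree, $V(T;\cdot)$ need not be a mixed volume with some fixed bodies. Let $T$ be the sum of two complementary coordinate $2$-tori in $(\C^*)^4$, and let $K_1,K_2$ be squares in the corresponding planes. Then $V(T;K_1,K_2)=0$ and $V(T;K_j,K_j)>0$, which is incompatible with the Alexandrov--Fenchel inequality.

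\section{Intersections in terms of indicators}\label{sect:bern}

Let $G=(\C^*)^m$, and let $\pi$ and $\tau$ be the projections of $\TT\times G$ to $G$ and $\TT$. Let $R$ be a positive closed current of finite degree and bidimension $(m+p,m+p)$ on $\TT\times G$. For a smooth probability measure $\nu$ with compact support in $G$, viewed as a form, put
$$
R_\nu=\tau_*(R\wedge\pi^*\nu).
$$
This is a positive closed current of bidimension $(p,p)$ on $\TT$.

Fix a smooth probability measure with compact support in $\C^m$, invariant under $w\mapsto e^{i\alpha}w$, and let $\nu(g,\epsilon)$ be its image under $w\mapsto ge^{\epsilon w}$. For a plurisubharmonic function $v$, the means $\int v\,d\nu(g,\epsilon)$ decrease to $v(g)$ as $\epsilon\downarrow0$. Let $I_1,\ldots,I_m$ be unit segments along the last $m$ axes of $\R^n\times\R^m$.

\begin{lem}\label{lem:slice}
{\rm(a)} For all $\nu$ and all bodies $K_j\subset\R^n$,
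\begin{equation}\label{eq:slice}
V(R_\nu;K_1,\ldots,K_p)=V(R;K_1,\ldots,K_p,I_1,\ldots,I_m).
\end{equation}

{\rm(b)} For $g$ outside a pluripolar subset of $G$, the currents $R_{\nu(g,\epsilon)}$ converge as $\epsilon\to0$, and the limit has the same degrees {\rm(\ref{eq:slice})}.

{\rm(c)} Let $p=0$, let $U\subset G$ be open, and let $\tau(\supp R\cap\pi^{-1}U)$ be relatively compact. Then the conclusion of {\rm(b)} holds for all $g\in U$.
\end{lem}

{\it Proof.} A bar denotes the trivial extension to $X\times G$, where $\pi$ is proper. We keep the notation $\rho$, $\omega$ for the pull-backs from $\TT$.

(a) Take smooth convex $h_j$ at bounded distance from $h_{K_j}$, and put $R'=R\wedge\bigwedge dd^ch_j$. It has finite degree by Lemma~\ref{lem:comp}, so $\bar R'$ is closed. Hence $\pi_*\bar R'$ is a closed current of bidegree $(0,0)$, that is, a constant $c$. Thus $\int R'\wedge\pi^*\nu=c$ for every smooth probability measure $\nu$, whether or not its support is compact. The case $h_j=\rho$ shows that $R_\nu$ has finite degree, and in general $c$ is the left-hand side of (\ref{eq:slice}). The choice
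$$
\nu_0=\bigwedge_{j=1}^m\frac12\,dd^c\log\cosh\log|g_j|
$$
shows that $c$ is also the right-hand side.

(b) We work locally on $G$. Let $v$ be a plurisubharmonic potential of the positive closed $(1,1)$-current $\pi_*(\bar R\wedge\omega^{p+1})$. Let $\phi$ be a real test $(p,p)$-form on $\TT$, and $f=\pi_*(R\wedge\phi)$. By (a), $f$ is a bounded function. For large $C$ the form $dd^c\phi+C\omega^{p+1}$ is strongly positive, so $f+Cv$ is almost everywhere equal to a plurisubharmonic function. Therefore
$$
\int R_{\nu(g,\epsilon)}\wedge\phi=\int(f+Cv)\,d\nu(g,\epsilon)-C\int v\,d\nu(g,\epsilon)
$$
converges whenever $v(g)>-\infty$. This condition does not depend on $\phi$, so the limit current $S_g$ exists for these $g$. It has finite degree.

It remains to exclude loss of mass at infinity. Fix the bodies $K_j$, and let $R'$ be as in (a). The measure $R'\wedge\pi^*\nu_0$ is finite. So there is a smooth concave function $\chi$ on $[0,\infty)$, with $\chi(0)=0$, $0\le\chi'\le1$ and $\chi(\infty)=\infty$, such that $\chi(\rho)$ is integrable for this measure. Multiplying $\chi'$ by decreasing cut-off functions, we get concave functions $\chi_N\uparrow\chi$ that are constant near infinity. The function $\chi_N(\rho)$ is smooth on $X$, and $dd^c\chi_N(\rho)\le\omega$.

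Let $v_1$ be a potential of $\pi_*(\bar R'\wedge\omega)$. Then $dd^c\big(v_1-\pi_*(\chi_N(\rho)\bar R')\big)\ge0$. Passing to the limit in $L^1_{loc}$, we see that $v_1-\pi_*(\chi(\rho)R')$ is almost everywhere equal to a plurisubharmonic function $v_2\not\equiv-\infty$. If $v_2(g)>-\infty$, then
$$
\int\chi(\rho)\,R_{\nu(g,\epsilon)}\wedge\bigwedge dd^ch_j=\int(v_1-v_2)\,d\nu(g,\epsilon)\le C-v_2(g)
$$
for all small $\epsilon$. So the measures $R_{\nu(g,\epsilon)}\wedge\bigwedge dd^ch_j$ are tight, and $V(S_g;K_1,\ldots,K_p)=c$.

A countable union of pluripolar sets is pluripolar. Hence, outside one such set, the equality holds for all rational polytopes $K_j$. By continuity it holds for all bodies.

(c) On $U$ we can take the bounded potential $v=\pi_*(\rho R)$, so the limit exists for all $g\in U$. No mass is lost, because the supports stay in a compact set. $\Box$

\begin{theo}\label{theo:main}
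{\rm(Bernstein's theorem for currents)} Let $T_1,\ldots,T_k$ be positive closed currents of finite degree on $\TT$, of bidegrees $(q_j,q_j)$ with $p=n-\sum q_j\ge0$. Let $T_2,\ldots,T_k$ be strongly positive. There is an indicator
$$\Psi=\Psi_{T_1}\cdots\Psi_{T_k}$$
of bidimension $(p,p)$, depending only on $\Psi_{T_1},\ldots,\Psi_{T_k}$, with the following properties.

{\rm(i)} For every $\epsilon>0$, the current $T_1\wedge T_2^\epsilon\wedge\ldots\wedge T_k^\epsilon$ has indicator $\Psi$. Every cluster point $S$ of these currents as $\epsilon\to0$ satisfies $V(S;\cdot)\le V(\Psi;\cdot)$. In particular, this is so for $S=T_1\wedge\ldots\wedge T_k$ if it exists.

{\rm(ii)} For $(g_2,\ldots,g_k)$ outside a pluripolar subset of $\TT^{k-1}$, the product $T_1\wedge g_2^*T_2\wedge\ldots\wedge g_k^*T_k$ exists and has indicator $\Psi$. If $p=0$, it is thus a measure with the same mass as $\Psi$.

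{\rm(iii)} Let $p=0$. Suppose that for some $\delta>0$ the $\delta$-neighborhoods of the supports of the $T_j$, in the metric $|d\zeta|$, have relatively compact intersection. Then $T_1\wedge\ldots\wedge T_k$ exists and has the same mass as $\Psi$.
\end{theo}

{\it Proof.} Let $G=\TT^{k-1}$, let $F$ be the monomial isomorphism
$$F(z,g)=(z,g_2z,\ldots,g_kz)$$
of $\TT\times G$ onto $\TT^k$, and let $R=F^*(T_1\times\ldots\times T_k)$. This current is closed and of finite degree. It is positive because all factors but one are strongly positive. Define $\nu(g,\epsilon)$ by the product of $k-1$ copies of $\eta$. Then
\begin{equation}\label{eq:diag}
R_{\nu(g,\epsilon)}=T_1\wedge(g_2^*T_2)^\epsilon\wedge\ldots\wedge(g_k^*T_k)^\epsilon .
\end{equation}
For smooth $T_j$ this is Fubini's theorem, and the general case follows by regularization.

The operation (\ref{eq:scale}) commutes with Cartesian products and with $F^*$. Cartesian products of weakly convergent positive currents converge. So by Theorem~\ref{theo:ind},
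\begin{equation}\label{eq:psiR}
\Psi_R=F^*(\Psi_{T_1}\times\ldots\times\Psi_{T_k}).
\end{equation}
By Lemma~\ref{lem:slice}(a) and Theorem~\ref{theo:ind}, all the currents (\ref{eq:diag}) have the same indicator $\Psi$, determined by
\begin{equation}\label{eq:def}
V(\Psi;K_1,\ldots,K_p)=V(\Psi_R;K_1,\ldots,K_p,I_1,\ldots,I_m),\quad m=(k-1)n .
\end{equation}
By (\ref{eq:psiR}), it depends only on the $\Psi_{T_j}$. The inequality in (i) is the lower semicontinuity of total mass under weak convergence. Assertion (ii) is Lemma~\ref{lem:slice}(b). Assertion (iii) is Lemma~\ref{lem:slice}(c), with $U$ a small neighborhood of the identity. $\Box$

\medskip
The hypothesis of (iii) is the counterpart of Bernstein's nondegeneracy at infinity.

\begin{theo}\label{theo:ring}
The product of indicators is jointly continuous under weak convergence, and
\begin{equation}\label{eq:div}
\Psi\cdot dd^ch_K=\Psi\wedge dd^ch_K .
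\end{equation}
It makes the real span of the strongly positive indicators a commutative and associative graded ring, products of total bidegree exceeding $(n,n)$ being zero.
\end{theo}

{\it Proof.} By Theorem~\ref{theo:main}(i), $\Psi_1\cdots\Psi_k$ is the indicator of $\Psi_1\wedge\Psi_2^\epsilon\wedge\ldots\wedge\Psi_k^\epsilon$. This gives multilinearity. It also gives (\ref{eq:div}), because the regularization of $h_K$ is at bounded distance from $h_K$. We may replace the first factor by any current with the same indicator. Replacing $\Psi_1$ by $\Psi_1^\epsilon$ shows that the product is symmetric. Replacing $\Psi_1\Psi_2$ by $\Psi_1\wedge\Psi_2^\epsilon$ shows that $(\Psi_1\Psi_2)\Psi_3=\Psi_1\Psi_2\Psi_3$.

Suppose the factors converge. Then so do the indicators (\ref{eq:psiR}), and hence the numbers (\ref{eq:def}). So the products have bounded degrees, and every cluster point is an indicator with the same function $V$ as the product of the limits. Proposition~\ref{prop:unique} completes the proof. $\Box$

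\begin{cor}\label{cor:psh}
Let $T\in\PP_p$, and let $u_1,\ldots,u_p\not\equiv-\infty$ be plurisubharmonic functions of logarithmic growth on $\TT$. Then
$$
\int_\TT T\wedge g_1^*dd^cu_1\wedge\ldots\wedge g_p^*dd^cu_p\le V(\Psi_T;K(u_1),\ldots,K(u_p))
$$
whenever the product exists. For $(g_1,\ldots,g_p)$ outside a pluripolar set, it exists and equality holds.
\end{cor}

This follows from Theorem~\ref{theo:main} and (\ref{eq:div}). For $T=1$ and $u_j=\log|P_j|$, it gives Bernstein's count.

\medskip
{\it Remark.} The exceptional set need not lie in a countable union of proper analytic sets. Let $v$ be a subharmonic function of logarithmic growth on $\C$, and let $u=\log(|z_1|+e^{v(z_2)})$. The restriction of $u$ to $\{z_2=a\}$ has mass $1$ in $\C^*$ if $v(a)>-\infty$, and mass $0$ otherwise. The set $\{v=-\infty\}$ can contain any given polar set.

\section{Degrees of currents in $\C^n$}\label{sect:deg}

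We now turn to the setting of \cite{R}, with the base point at the origin. Let $T$ be a positive closed current of bidimension $(p,p)$ and finite projective mass on $\C^n$. Let $u_1,\ldots,u_p$ be plurisubharmonic functions on $\C^n$ with $u_j\le C\log^+|z|+C$. Their Newton bodies lie in $[0,\infty)^n$. Let $\Theta_j$ be the convex hull of $K(u_j)$ and $0$. The function $h_{\Theta_j}$ extends to a locally bounded plurisubharmonic function $\Phi_j$ on $\C^n$. It is the positive part of the indicator of $u_j$, denoted by $\Psi^+_{u_j,0}$ in \cite{R}.

By \cite[Prop.~4.1]{R}, if the $u_j$ are properly intersected with respect to $T$, then
$$
\int_{\C^n}T\wedge dd^cu_1\wedge\ldots\wedge dd^cu_p\le\int_{\C^n}T\wedge dd^c\Phi_1\wedge\ldots\wedge dd^c\Phi_p .
$$
The problem was to evaluate the right-hand side. For $I\subset\{1,\ldots,n\}$, let $T^I$ be the part of $T$ carried by the torus $\{z:\ z_j\ne0\Leftrightarrow j\in I\}\subset\C^I$.

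\begin{theo}\label{theo:affine}
For every such $T$,
$$
\int_{\C^n}T\wedge dd^c\Phi_1\wedge\ldots\wedge dd^c\Phi_p=\sum_{|I|\ge p}V(\Psi_{T^I};\Theta_1\cap\R^I,\ldots,\Theta_p\cap\R^I),
$$
each term being given by the integral {\rm(\ref{eq:formula})}.
\end{theo}

{\it Proof.} By the Skoda--El Mir theorem, each $T^I$ is closed. By the support theorem, it is a positive closed current on $\C^I$, and it vanishes if $|I|<p$. It has finite degree and no mass on $H=\{\prod_{j\in I}z_j=0\}$.

Locally, a sufficiently flat convex increasing function of $\log|\prod_{j\in I}z_j|$ gives a plurisubharmonic function $\psi$ that equals $-\infty$ on $H$ and is integrable for the trace measure of $T^I$. Since the $\Phi_j$ are locally bounded, the Chern--Levine--Nirenberg inequality \cite[Ch.~3]{GZ} bounds the local mass of $\psi\,T^I\wedge\bigwedge dd^c\Phi_j$ by a constant times that of $\psi\,T^I$. So $T^I\wedge\bigwedge dd^c\Phi_j$ has no mass on $H$.

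The restriction of $\Phi_j$ to $\C^I\setminus H$ is the limit of $h_{\Theta_j}(x)$ as $x_l\to-\infty$ for all $l\notin I$. This limit is $h_{\Theta_j\cap\R^I}$. It remains to apply Theorem~\ref{theo:ind} to each $T^I$. $\Box$

\section{Algebraic case: the ring of conditions}\label{sect:alg}

Let $0<p<n$. For $T\in\PP_p$ and a strongly positive $S\in\PP_{n-p}$, denote the mass of $\Psi_T\Psi_S$ by $T\cdot S$. For algebraic sets, the proof of Lemma~\ref{lem:slice}(a) shows that this is the number of intersection points of their generic translates.

Given lattice polytopes $K_1,\ldots,K_p$, take hypersurfaces with these Newton polyhedra. Their generic translates intersect properly in an effective cycle $Z$. By Theorems~\ref{theo:main} and~\ref{theo:ring}, we have $\Psi_Z=\bigwedge dd^ch_{K_j}$ and
\begin{equation}\label{eq:test}
T\cdot Z=V(T;K_1,\ldots,K_p).
\end{equation}
By homogeneity and continuity, these numbers determine $V(T;\cdot)$. This identifies the indicators with the classes of numerical equivalence.

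\begin{cor}
For $T,T'\in\PP_p$ the following are equivalent:

{\rm(a)} $\Psi_T=\Psi_{T'}$;

{\rm(b)} $T\cdot Z=T'\cdot Z$ for all algebraic sets $Z$ of pure codimension $p$;

{\rm(c)} $T\cdot S=T'\cdot S$ for all strongly positive $S\in\PP_{n-p}$.
\end{cor}

Next we determine which classes are algebraic. For a rational polyhedral cone $C$ of dimension $p$, let $[C]$ be the average over rotations of the current of integration on $\exp(C+i\,{\rm span}\,C)$. For a lattice polytope $N$, the current $dd^ch_N$ is the sum of the $[C]$ over the normal cones of its edges, weighted by the lattice lengths of the edges.

\begin{theo}\label{theo:int}
For $T\in\PP_p$ the following are equivalent:

{\rm(a)} $V(T;K_1,\ldots,K_p)\in\Z$ for all lattice polytopes $K_j$;

{\rm(b)} $\Psi_T=\sum w_C[C]$, the sum being over the $p$-dimensional cones of a finite rational fan, with integers $w_C\ge0$;

{\rm(c)} $\Psi_T=\Psi_Y-\Psi_{Y'}$ for some effective algebraic cycles $Y,Y'$ with integer coefficients.
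\end{theo}

The proof combines the method of projections of Bieri and Groves \cite{BG} with the following variant of Thurston's theorem on integral norms \cite{Th}.

\begin{lem}\label{lem:lattice}
Let $N\subset\R^d$, $d\ge2$, be a body with $d!\,\Vol(N,K_1,\ldots,K_{d-1})\in\Z$ for all lattice polytopes $K_j$. Then $N$ is a translate of a lattice polytope.
\end{lem}

{\it Proof.} Put $h=h_N$, and let $u,v$ belong to a basis of $\Z^d$. For $K_2,\ldots,K_{d-1}$ take segments given by a basis of the lattice orthogonal to $u$ and $v$. The number in the hypothesis is then twice the mixed area of the images of $N$ and $K_1$ under $a\mapsto(\langle a,u\rangle,\langle a,v\rangle)$. Choosing a unit segment or a unimodular triangle as the image of $K_1$, we get
$$
h(u)+h(-u)\in\Z,\qquad h(u)+h(v)+h(-u-v)\in\Z .
$$
Translate $N$ so that $h$ vanishes on the standard basis $e_1,\ldots,e_d$. The relations show that integrality of $h$ on a basis is preserved by elementary changes of the basis. Hence $h(\Z^d)\subset\Z$.

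Let $a$ be an exposed point of $N$, and let $u_l\in\Z^d$ tend to infinity with directions converging to one that exposes $a$. The subgradients of $h$ at $u_l$ and at $u_l+e_j$ tend to $a$, so $h(u_l+e_j)-h(u_l)\to a_j$. Thus $a\in\Z^d$. As $N$ is the closed convex hull of its exposed points, the lemma follows. $\Box$

\medskip
{\it Proof of Theorem \ref{theo:int}.} (a)$\Rightarrow$(b). Write $\Psi=\Psi_T=A\sigma$. Let $\pi:\TT\to(\C^*)^d$, $d\ge p$, be a surjective homomorphism with connected kernel. We use the same letter for the induced map $\R^n\to\R^d$. After a monomial change of coordinates, $\pi$ is a coordinate projection. Extending $\Psi$ trivially to $(\C^*)^d\times({\bf P}^1)^{n-d}$, we see that $\pi_*\Psi$ is positive and closed. By (\ref{eq:scale}) it is an indicator.

For $d=p$ it is a constant. For $d=p+1$ it equals $dd^ch_N$ for a body $N$. Its degrees are the degrees of $\Psi$ with respect to the pulled back weights. So by Lemma~\ref{lem:lattice} we may take for $N$ a lattice polytope. In particular, $\pi_*\Psi$ is then carried by finitely many rational hyperplanes of $\R^{p+1}$.

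Let $L\subset\R^n$ be a rational subspace of dimension greater than $p$. The integer $p$-tuples $\ell$ of forms independent on $L$ are Zariski dense among all real $p$-tuples. So finitely many of the corresponding $\Omega_\ell$ span the same space as all the real $\Omega_\ell$. By Lemmas~\ref{lem:radial} and~\ref{lem:alg}, $\sigma$ is absolutely continuous with respect to the sum of the images in $\R^n$ of these finitely many positive measures $\Psi\wedge\Omega_\ell$. Each such $\ell$ factors through a projection $\pi$ with $\pi(L)=\R^{p+1}$. Therefore $\sigma|_L$ is carried by finitely many proper rational subspaces of $L$.

Starting with $L=\R^n$ and repeating this, we find that $\sigma$ is carried by finitely many rational subspaces $L_1,\ldots,L_s$ of dimension $p$. Subspaces of smaller dimension carry no mass. Indeed, by the case $d=p$, the image of $\Psi\wedge\Omega_\ell$ under $z\mapsto\ell(x)$ is a multiple of Lebesgue measure on $\R^p$.

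Choose a rational fan with support $\bigcup L_j$ in which every $L_j$ is a union of cones. Over the relative interior of a $p$-dimensional cone $C$, the support of $\Psi$ lies in a CR manifold fibered by the rotations of $\exp(C+i\,{\rm span}\,C)$. Its complex tangent spaces are the tangent spaces to the fibers. By the second theorem of support \cite[Ch.~III, \S2]{D}, $\Psi$ is there an integral of the fibers against a measure. By invariance it equals $w_C[C]$ with $w_C\ge0$.

To see that $w_C$ is an integer, take monomial coordinates with ${\rm span}\,C=\R^p\times0$. Let $l$ be a primitive integer form that vanishes on this subspace and does not vanish identically on any other $L_j$. Put $\pi=(x_1,\ldots,x_p,l)$. Near a generic point of $\pi(C)$ we have $\pi_*\Psi=w_C[\pi(C)]$. So $w_C$ is zero or the lattice length of an edge of $N$.

(b)$\Rightarrow$(c). This follows from three known facts. A current $\sum w_C[C]$ is closed if and only if the weighted fan is balanced \cite{BH}. Every balanced rational fan with integer weights is the tropicalization of an algebraic cycle with integer coefficients \cite{FS}, \cite{KKE}. Finally, for an algebraic set $Y$, the normalized pull-backs of $[Y]$ by $z\mapsto z^m$ converge to the current of its tropicalization \cite{Ba}. The averages of these pull-backs over rotations are the $[Y]_m$, so the limit is $\Psi_Y$.

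(c)$\Rightarrow$(a). By (\ref{eq:test}), $V(Y;K_1,\ldots,K_p)$ and $V(Y';K_1,\ldots,K_p)$ are numbers of intersection points. $\Box$

\medskip
The ring of conditions has infinite rank, and no single compactification of $\TT$ is adapted to all subvarieties. Nevertheless, its intersection pairing is a uniform limit of pairings of finite rank.

\begin{cor}\label{cor:finite}
For every $\epsilon>0$ there are finitely many effective cycles $Z_i$, $W_j$ of dimensions $n-p$ and $p$, and real numbers $c_{ij}$, such that
$$
\Big|\,T\cdot S-\sum c_{ij}\,(T\cdot Z_i)\,(W_j\cdot S)\Big|\le\epsilon\,\deg T\,\deg S
$$
for all $T\in\PP_p$ and all strongly positive $S\in\PP_{n-p}$. In particular, this holds for all algebraic sets of these dimensions.
\end{cor}

{\it Proof.} We may assume that $T$ and $S$ are indicators of degree at most $1$. By (\ref{eq:def}), $T\cdot S=V(T\times S;J_1,\ldots,J_n)$ for fixed segments $J_l\subset\R^{2n}$. With a uniformly small error we can replace the segments by bodies whose support functions are smooth off the origin. Formula (\ref{eq:formula}), with smooth $\kappa$ of compact support, then expresses the number as the value of $T\times S$ on a fixed test form. By the Stone--Weierstrass theorem, it is uniformly close to a finite sum of products $(\int T\wedge\phi)(\int S\wedge\psi)$ with real test forms $\phi,\psi$.

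It remains to approximate $T\mapsto\int T\wedge\phi$ by linear combinations of the continuous functions (\ref{eq:test}), uniformly on the compact convex set of indicators of degree at most $1$; the factors with $S$ are treated in the same way. Let a signed measure on this set annihilate all the functions (\ref{eq:test}). Integrating $T$ against its positive and negative parts gives two indicators with the same function $V$. They coincide by Proposition~\ref{prop:unique}, so the measure annihilates $\int T\wedge\phi$. The Hahn--Banach theorem completes the proof. $\Box$

\end{document}
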